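\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zmod}[1]{\mathbb Z_{/#1}}
\newcommand{\Zp}{\Zmod{p}}
\newcommand{\Zhat}{\widehat{\mathbb Z}_p}
\newcommand{\ZG}{\mathbb Z_{(G)}}
\newcommand{\fc}[1]{\langle #1\rangle}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Spin}{\mathrm{Spin}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introlinear}{Theorem \ref{thm:linear}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

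\begin{document}
\title{Odd order group actions on $S^n\times S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the free actions of an arbitrary finite group $G$ of odd order on $S^n\times S^n$, smooth or topological, in terms of a bordism group. The classification is up to $h$-cobordism, and up to conjugacy when $SK_1(\Z G)=0$. When the primes dividing $|G|$ exceed $n+1$, the complete invariants are the first $k$-invariant and the Pontrjagin classes, and we find all of their values. On $S^3\times S^3$ we obtain a linearization theorem for all groups of odd order. In particular, for $p$ odd every free action of $\Zp\times\Zp$ on $S^3\times S^3$ is conjugate to a linear action, apart from a single exotic quotient at $p=5$.
\end{abstract}

\maketitle

\section{Introduction}

A space form problem has two halves: to list the finite groups that act freely on a given manifold, and to classify the actions of each group on the list. For spheres, surgery theory has been applied with success to both (see e.g. \cite{MTW} \cite{Wall}). For $S^n\times S^n$, most of the literature concerns the first half (see e.g. \cite{Lewis} \cite{Davis} \cite{HU}). This paper is about the second.

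The known classifications are for special groups. Thatcher \cite{Thatcher} treated $\Zp$ for large $p$. Su--Yang \cite{SY} classified smooth orientation-preserving actions of cyclic groups, of any order when $n=3$ and without small prime factors when $n>3$. For $\Zp\times\Zp$ with $2p>n+3$, Fowler--Thatcher \cite{FT1} showed that the first $k$-invariant determines the homotopy type of the quotient. They counted the homotopy types for $n=3$, and left open which $k$-invariants occur in general. In \cite{FT2} they studied the homeomorphism types of the linear actions by means of Pontrjagin classes. Here we allow every group of odd order, every dimension, and every free action.

Our approach is Kreck's modified surgery \cite{Kreck}, which classifies $2n$-manifolds up to connected sum with copies of $S^n\times S^n$. The difficulty lies in removing these copies. The general cancellation theorems \cite{Kreck} \cite{CS} need some to be left over, and cancellation can fail even for Abelian groups of odd order \cite{KSch}. The observation that makes it work here is that the middle homology of the universal cover is killed by the augmentation ideal. This reduces a problem about forms over $\Z G$ to one over $\Z$.

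In Section~\ref{section:chain} we attach to a potential $k$-invariant $\kappa$ a chain complex, call $\kappa$ \emph{admissible} if this complex is finite and free, and define a class $\fc{\kappa}\in H_{2n}(G;\Z)$. In Section~\ref{section:uniqueness} we attach to a quotient $M$ a map $\xi$ from $BG$ to the $n$th Postnikov stage $P$ of $BSO$ (or $BSTop$), and a class $[M]$ in a bordism group $\Omega_{2n}(\xi)$, well defined up to the action of a group $\Gamma_\xi$. We show there that these invariants determine $M$, and in Section~\ref{section:constructions} we find which values they take. The outcome is the following.

\begin{intromain}
Let $G$ have odd order and let $n\geq3$ be odd. The $h$-cobordism classes of free $G$ actions on $S^n\times S^n$ correspond bijectively to pairs consisting of $\xi\in[BG,P]$ and a $\Gamma_\xi$-orbit of elements $y\in\Omega_{2n}(\xi)$ such that $y$ has zero transfer and maps to $\fc{\kappa}\in H_{2n}(G;\Z)$ for some admissible $\kappa$. If $SK_1(\Z G)=0$, then $h$-cobordant actions are conjugate.
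\end{intromain}

Sections~\ref{section:restrictions} and~\ref{section:pontrjagin} make this explicit when the primes dividing $|G|$ exceed $n+1$: an action then amounts to a pair of coprime binary forms and an arbitrary choice of Pontrjagin classes. In Section~\ref{section:s3} we take $n=3$, allow all odd primes, and compare the classification with the list of linear actions, i.e., those given by homomorphisms $G\to SO(4)\times SO(4)$. The comparison comes down to one $p$-adic equation, which has a solution in all but one case. That case is a smooth action of $\Zmod5\times\Zmod5$, which we call \emph{exceptional}.

\begin{introlinear}
A free action of a group $G$ of odd order on $S^3\times S^3$ is $h$-cobordant to a linear action if and only if no subgroup $\Zmod5\times\Zmod5$ acts exceptionally. If $G$ contains no subgroup of the form $\Zmod{p^2}\times\Zmod{p^2}$, then ``$h$-cobordant'' may be replaced by ``conjugate.''
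\end{introlinear}

For $p>3$ we also count the quotients of $S^3\times S^3$ by $\Zp\times\Zp$ up to diffeomorphism. There are $p+3$ if $p\equiv1\bmod4$ and $p+1$ if $p\equiv3\bmod4$, in place of the four or two homotopy types of \cite{FT1}. Finally, in Section~\ref{section:comments} we show that linearization fails at infinitely many primes for each odd $n\geq5$, and we indicate what remains open.

\section{The chain complex of a $k$-invariant}
\label{section:chain}

Throughout, $G$ is a finite group of odd order, $\Lambda=\Z G$, and $n=2m-1\geq3$. (For even $n$ the Euler characteristic rules out free actions of nontrivial $G$.) Coefficients are integral unless otherwise shown. Manifolds are closed and oriented, and we work either in the smooth or in the topological category, using \cite{KSieb} for the latter. Isomorphisms of manifolds and conjugacies of actions preserve orientation.

A \emph{marked} manifold is a connected manifold $N$ with a map $c:N\to BG$ inducing an isomorphism on $\pi_1$. Two free actions on $S^n\times S^n$ are conjugate exactly when their quotients are isomorphic as marked manifolds. We call the actions \emph{$h$-cobordant} if the quotients are $h$-cobordant over $BG$. A marked manifold $N$ is \emph{highly connected} if it has dimension $2n$ and its universal cover $\widetilde N$ is $(n-1)$-connected.

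A free action of $G$ on $S^n\times S^n$ is trivial on homology. Indeed, a nontrivial element of odd order in $\GL_2(\Z)$ has trace $-1$, which would give Lefschetz number $3$.

Let $D$ be the bounded derived category of finitely generated $\Lambda$-modules, and write $L[j]$ for a module $L$ placed in homological degree $j$. Let $\St$ be the quotient of $D$ by the perfect complexes. For $\Lambda$-lattices $L$ and $L'$, the morphisms $L\to L'[j]$ form the group $H^j(G;\Hom(L,L'))$ in $D$, and the corresponding Tate cohomology group in $\St$ \cite{Buchweitz}. Following Benson--Carlson \cite{BC}, for $f\in H^j(G)$ let $C_f$ be the fiber of $f:\Z\to\Z[j]$, and for $\kappa=(f,g)\in H^{n+1}(G)^2$ put
\[
C_\kappa=C_f\otimes^{L}_{\Z}C_g .
\]
This complex has the homology of $S^n\times S^n$.

\begin{definition}
The pair $\kappa$ is \emph{admissible} if $C_\kappa$ is isomorphic in $D$ to a finite complex of finitely generated free modules.
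\end{definition}

Suppose $C$ is a perfect complex whose homology is $\Z$ in degrees $0$ and $2n$, a lattice in degree $n$, and zero elsewhere. Let $C'$ be the cone of $\Z[2n]\to C$. In $\St$ we have a preferred isomorphism $C'\cong\Z[2n+1]$, so the augmentation $C'\to\Z$ defines a class
\[
\fc{C}\in\widehat H^{-2n-1}(G)=H_{2n}(G).
\]
This is the image of the generator under $H_{2n}(C)^G\cong H_{2n}(G;C)\to H_{2n}(G)$, where the isomorphism is given by the norm and we absorb a universal sign. Thus $\fc{C_*(\widetilde N)}=c_*[N]$ for a highly connected $N$; compare \cite[Proposition 2.4]{HK}. For admissible $\kappa$ we write $\fc{\kappa}=\fc{C_\kappa}$.

For $u,v\in H^n(\widetilde N)$, let $u\cdot v$ be the value of $u\cup v$ on $[\widetilde N]$. An invariant class $u$ is a $\Lambda$-map $H_n(\widetilde N)\to\Z$, and its \emph{transgression} is the image in $H^{n+1}(G)$ of the first $k$-invariant of $N$.

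\begin{lemma}\label{lemma:chain}
Let $N$ be highly connected.
\begin{enumerate}
\item[(a)] If $u,v\in H^n(\widetilde N)^G$ transgress to $\kappa$, there is a map $\Theta:C_*(\widetilde N)\to C_\kappa$ which is the identity on $H_0$, is $(u,v)$ on $H_n$, and is multiplication by $u\cdot v$ on $H_{2n}$.
\item[(b)] If $\kappa$ is admissible and $c_*[N]=\fc{\kappa}$, there are $u,v\in H^n(\widetilde N)^G$ which transgress to $\kappa$ and satisfy $u\cdot v\equiv1\bmod|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=C_*(\widetilde N)$. In (a), the classes $u$ and $v$ are induced by maps $C'\to C_f$ and $C'\to C_g$ over $\Z$. Take $\Theta$ to be the diagonal $C\to C\otimes C$ followed by the tensor product of these maps.

In (b), the hypothesis says that the isomorphism $\sigma:C'\cong\Z[2n+1]\cong C_\kappa'$ in $\St$ commutes with the augmentations. Note that $C'_\kappa$ is the fiber of $\kappa:\Z\to\Z^2[n+1]$. Applying the four lemma to the triangle $H_n(C)[n]\to C'\to\Z$ shows that
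\[
\Hom_D(C',\Z^2[j])\longrightarrow\Hom_{\St}(C',\Z^2[j])
\]
is injective for $j=n+1$ and surjective for $j=n$. By injectivity, the composite $C'\to\Z\to\Z^2[n+1]$ vanishes in $D$, so the augmentation lifts to $\varphi:C'\to C'_\kappa$. In $\St$ the difference $\sigma-\varphi$ factors through $\Z^2[n]$, so by surjectivity we may choose $\varphi$ to represent $\sigma$.

Let $(u,v)=H_n(\varphi)$, and form $\Theta$ from the components $C'\to C_f$ and $C'\to C_g$ of $\varphi$. A map $C'\to C'_\kappa$ is determined by its components, since $\Hom_D(C'[1],\Z)=0$. Hence $\Theta$ induces $\varphi$ on $C'$. It follows that multiplication by $u\cdot v$ is the identity of $\Z[2n+1]$ in $\St$, where the endomorphism ring is $\Zmod{|G|}$.
\end{proof}

When $M$ is a quotient of $S^n\times S^n$, a basis $u,v$ with $u\cdot v=1$ transgresses to a pair $\kappa(M)$. This is the first $k$-invariant, and it is well defined up to $\SL_2(\Z)$.

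\begin{corollary}\label{corollary:kappa}
The pair $\kappa(M)$ is admissible. An admissible $\kappa$ satisfies $\fc{\kappa}=c_*[M]$ if and only if it lies in the $\SL_2(\Z)$-orbit of $\kappa(M)$.
\end{corollary}

\begin{proof}
For a basis with $u\cdot v=1$ the map $\Theta$ is an isomorphism. The converse follows from Lemma~\ref{lemma:chain}(b), because $\SL_2(\Z)\to\SL_2(\Zmod{|G|})$ is onto and $|G|$ annihilates $H^{n+1}(G)$.
\end{proof}

\section{$h$-cobordism and the bordism class}
\label{section:uniqueness}

Let $B$ be $BSO$ or $BSTop$, according to the category, and let $B\to P$ be its $n$th Postnikov stage. For $\xi:BG\to P$ let $B_\xi$ be the homotopy pullback of $BG\to P\leftarrow B$. Its fundamental group is $G$, and its universal cover is the $n$-connected cover of $B$. Let $\Omega_{2n}(\xi)$ be the bordism group of $2n$-manifolds with a lift of the stable normal bundle to $B_\xi$. The group $\Gamma_\xi=\pi_1(\Map(BG,P),\xi)$ acts on $\Omega_{2n}(\xi)$. By the \emph{transfer} of an element we mean the class of its $G$-cover in the bordism group of the $n$-connected cover of $B$.

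Let $M$ be a quotient of $S^n\times S^n$. Since $c$ is $n$-connected and the normal bundle is trivial on $\pi_n(M)$, obstruction theory shows that $M\to B\to P$ is homotopic to $\xi\circ c$ for a unique $\xi\in[BG,P]$, and that $\Gamma_\xi$ acts transitively on the classes of such homotopies. A homotopy gives an $n$-connected lift $M\to B_\xi$. We obtain a class $[M]\in\Omega_{2n}(\xi)$ whose $\Gamma_\xi$-orbit is an $h$-cobordism invariant. Its transfer is zero, because the structure on $S^n\times S^n$ is unique and extends over $S^n\times D^{n+1}$.

Two marked $2n$-manifolds are \emph{stably isomorphic} if they become isomorphic after connected sums with copies of $S^n\times S^n$. We use the following results.
\begin{enumerate}
\item[(A)] Two $2n$-manifolds with $n$-connected lifts to $B_\xi$ and the same class in $\Omega_{2n}(\xi)$ are stably isomorphic \cite[Theorem 2]{Kreck}.
\item[(B)] For $G$ of odd order, $L^h_{2n+1}(\Z G)=L^s_{2n+1}(\Z G)=0$ \cite{Bak75}.
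\item[(C)] The standard involution acts trivially on $\Wh(G)/SK_1(\Z G)$ \cite[Corollary 7.5]{Oliver}.
\end{enumerate}

\begin{theorem}\label{thm:cancel}
Let $M_0$ and $M_1$ be highly connected, with $H_n(\widetilde M_i)\cong\Z^2$ a trivial module. If $M_0$ and $M_1$ are stably isomorphic, then they are $h$-cobordant. If also $SK_1(\Z G)=0$, then they are isomorphic.
\end{theorem}

The proof rests on two lemmas about $(-1)$-quadratic forms. They play the role of the Lagrangian complement lemma in \cite[\S3]{SY}, which is proved there for cyclic groups by a calculation with ideals.

\begin{lemma}\label{lemma:integer}
Let $H=\Z^{2s}$ carry a unimodular skew form with a quadratic refinement $q:H\to\Zmod2$ of Arf invariant zero. For every surjection $\rho:H\to\Z^s$ there is a Lagrangian, on which $q$ vanishes, that $\rho$ maps isomorphically onto $\Z^s$.
\end{lemma}

\begin{proof}
Let $K=\ker\rho$. It suffices to find $e$ with $q(e)=0$ whose images in $H/K$ and $H/K^\perp$ are both primitive. For then $e\cdot K=\Z$, so $H=e^\perp+K$, and $\rho$ induces a surjection $e^\perp/e\to\Z^s/\rho(e)\cong\Z^{s-1}$ to which induction applies.

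If $s=1$, then $K=K^\perp=\Z k$. Choose $e$ with $e\cdot k=1$. As the Arf invariant is zero, $q$ vanishes on $e$ or on $e+k$.

Let $s\geq2$, and call a vector \emph{good} at a prime if both of its images are nonzero modulo that prime. On $H/2H$ the function $q$ has $2^{2s-1}+2^{s-1}>2^{s+1}$ zeros, so some $e_0$ with $q(e_0)=0$ is good at $2$. It fails to be good only at a finite set $S_0$ of odd primes. A vector space is not the union of two proper subspaces, so some $e_1$ is good at every prime in $S_0$. This is a congruence condition, so we may also require that $e_0$ and $e_1$ have linearly independent images in both quotients. They remain independent modulo all primes outside a finite set $S\supseteq S_0\cup\{2\}$. Choose $t$ congruent to $1$ at the primes of $S_0$ and to $0$ at the other primes of $S$. Then $e=(1-t)e_0+te_1$ is good at every prime, and $q(e)=0$.
\end{proof}

Over $\Lambda$ we write a quadratic form as $(\lambda,\mu)$, with $\lambda$ skew-hermitian and linear in the first variable, and with $\mu$ taking values in $\Lambda/\{r+\bar r\}$. Since $G$ has no element of order two, $\mu(w)=0$ if and only if $\lambda(w,w)=0$ and $\mu(w)$ has even augmentation. Let $I\subset\Lambda$ be the augmentation ideal.

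\begin{lemma}\label{lemma:lagrangians}
Let $(\pi,\lambda)$ be a skew-hermitian module with orthogonal decompositions $\pi=A_0\perp H_0=A_1\perp H_1$. Suppose that $G$ acts trivially on $A_0$, and that each $H_i$ has a quadratic refinement making it the hyperbolic form on $\Lambda^{2s}$. Let $H$ be a further copy of this hyperbolic form. Then there are free Lagrangians $F_i\subset H_i\perp H$ which are dually paired by the form on $\pi\perp H$.
\end{lemma}

\begin{proof}
Take hyperbolic bases $e_i,e_i^*$ of $H_1$ and $h_i,h_i^*$ of $H$. The vectors $e_i+h_i$ and $e_i^*-h_i^*$ form a basis $x_1,\dots,x_{2s}$ of a Lagrangian $F_1$. The map
\[
\rho:H_0\perp H\longrightarrow\Lambda^{2s},\qquad \rho(w)=(\lambda(w,x_j))_j,
\]
is already onto when restricted to $H$, so it is split. Apply Lemma~\ref{lemma:integer} to $\Z\otimes_\Lambda\rho$ and lift. We obtain $w_1,\dots,w_{2s}\in H_0\perp H$ such that $\lambda(w_i,x_j)=\delta_{ij}$, each $\lambda(w_i,w_j)$ lies in $I$, and each $\mu(w_i)$ has even augmentation.

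There are $c_{ij}\in I$ with $\lambda(w_i,w_j)=c_{ij}-\bar c_{ji}$. Off the diagonal this is clear. On the diagonal, a skew element has the form $\sum r_\gamma(\gamma-\gamma^{-1})$ with $r_\gamma\in\Z$, and we take $c_{ii}=\sum r_\gamma(\gamma-1)$. Put
\[
w_i'=w_i+\sum_k c_{ik}x_k .
\]
Because $IA_0=0$, the vector $w_i'$ still lies in $H_0\perp H$, and it is congruent to $w_i$ modulo $I(H_0\perp H)$. We have $\lambda(w_i',x_j)=\delta_{ij}$ and
\[
\lambda(w_i',w_j')=\lambda(w_i,w_j)+\bar c_{ji}-c_{ij}=0,
\]
and therefore $\mu(w_i')=0$. The $w_i'$ span a free summand of half rank, which is the required $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Let $N$ be a common stabilization of $M_0$ and $M_1$. The collapse $N\to M_i$ is a degree one normal map, normally cobordant to the identity, and it gives a decomposition $H_n(\widetilde N)=A_i\perp H_i$ with $A_i\cong\Z^2$ and hyperbolic kernel form $H_i$. Stabilize further and choose $F_0$ and $F_1$ as in Lemma~\ref{lemma:lagrangians}.

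Surgery on a basis of $F_i$ produces a homotopy equivalence $M_i'\to M_i$ which is normally cobordant to the identity. By (B), $M_i'$ is $h$-cobordant to $M_i$. Now glue the traces of the two sets of surgeries along $N$. The resulting cobordism from $M_0'$ to $M_1'$ has $n$-handles whose belt spheres are the basis of $F_0$, and $(n+1)$-handles attached along the basis of $F_1$. The matrix of intersections is invertible, so this is an $h$-cobordism. All of these cobordisms map to $BG$, which proves the first statement.

Suppose an $h$-cobordism from $M_0$ to $M_1$ has torsion $\tau$. Since $M_0$ has even dimension, the induced homotopy equivalence has torsion $\pm(\tau-\bar\tau)$, which lies in $SK_1(\Z G)$ by (C). If this group vanishes, the equivalence is simple and normally cobordant to the identity. By (B) and the $s$-cobordism theorem it is homotopic to an isomorphism.
\end{proof}

\section{Constructions}
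\label{section:constructions}

We now show that the conditions found so far are the only ones. The plan of starting from a bordism class and removing a projective summand of $\pi_n$ is the one followed by Hambleton--\"Unl\"u \cite{HU}, and the reduction to cyclic subgroups is modeled on the spherical case \cite{MTW}. We need two more facts.
\begin{enumerate}
\item[(D)] The elements of $L^h_{2n}(\Z G)$ with zero multisignature form a finite $2$-group \cite{Wall76}, and they are detected by restriction to the $2$-hyperelementary subgroups \cite{Dress}. For $G$ of odd order, these subgroups are the cyclic ones.
\item[(E)] For $G$ cyclic of odd order, the only nonzero element of $L^s_{2n}(\Z G)$ with zero multisignature is the Arf element coming from $L_{2n}(\Z)$ \cite{Bak78} \cite{Wall76}.
\end{enumerate}

\begin{proposition}\label{proposition:existence}
Let $\kappa$ be admissible, and let $y\in\Omega_{2n}(\xi)$ have zero transfer and image $\fc{\kappa}\in H_{2n}(G)$. Then $y=[M]$ for a quotient $M$ of $S^n\times S^n$ with $k$-invariant $\kappa$.
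\end{proposition}

\begin{proof}
By surgery below the middle dimension, represent $y$ by an $n$-connected map $N\to B_\xi$. We stabilize $N$ freely in what follows. By (A) for the trivial group, we may assume that $\widetilde N$ is a connected sum of copies of $S^n\times S^n$. Put $\pi=H_n(\widetilde N)\cong H^n(\widetilde N)$. For $n\neq3,7$, the self-intersection number of an immersed sphere with trivial normal bundle defines a quadratic refinement $q:\pi\to\Zmod2$, and its Arf invariant is zero.

\emph{Splitting the middle homology.} Lemma~\ref{lemma:chain}(b) gives $u,v\in\pi^G$ transgressing to $\kappa$, with $u\cdot v=1+t|G|$. Add three hyperbolic planes with bases $e_i,e_i^*$, let $\Sigma\in\Lambda$ be the sum of the group elements, and replace $u$ and $v$ by
\[
u+\Sigma\bigl(e_1+\epsilon(e_2+e_2^*)\bigr)\quad\text{and}\quad v+\Sigma\bigl(-te_1^*+\epsilon'(e_3+e_3^*)\bigr).
\]
The transgressions are unchanged and now $u\cdot v=1$. Since $q(\Sigma(e_i+e_i^*))=1$, we can choose $\epsilon,\epsilon'\in\{0,1\}$ so that $q(u)=q(v)=0$ when $n\neq3,7$.

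Let $Q$ be the orthogonal complement of $u$ and $v$. The fiber of $\Theta:C_*(\widetilde N)\to C_\kappa$ is $Q[n]$. As $\kappa$ is admissible, $Q$ is a lattice with a finite free resolution, so it is projective and stably free. After stabilizing, it is free and nonzero. Attach $(n+1)$-cells to $N$ along a basis of $Q$ to form $Y$. Then $C_*(\widetilde Y)\cong C_\kappa$. The cohomology of $\widetilde Y$ has basis $1,u,v,u\cup v$, so $Y$ is a finite Poincar\'e complex. Since $\pi_n(B_\xi)=0$, the map $N\to B_\xi$ extends over $Y$. This makes $N\to Y$ a degree one normal map with kernel $Q$. Let $\sigma\in L^h_{2n}(\Z G)$ be its surgery obstruction.

\emph{The Arf invariant.} We may assume that $\widetilde N\to\widetilde Y$ has Arf invariant zero. For $n\neq3,7$ this follows from $q(u)=q(v)=0$. For $n=3,7$ let $q$ be the refinement on $Q$ given by the normal map. In these dimensions $\pi_n(SO)\to\pi_n(SO/SO(n))=\Zmod2$ is onto, so by changing the extension over the new cells we can add to $q$ any $G$-invariant homomorphism $Q\to\Zmod2$. Such a homomorphism is intersection with some $z\in(Q/2Q)^G$, and adding it changes the Arf invariant by $q(z)$. The space $(Q/2Q)^G$ is nonzero, and nonsingular because $|G|$ is odd. Hence $q(z)$ takes both values.

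\emph{The obstruction vanishes.} The multisignature of a closed manifold with a free action is a multiple of the regular representation \cite[Chapters 13B, 14B]{Wall}, hence zero in our dimension. The span of $u$ and $v$ contributes nothing, so $\sigma$ has zero multisignature. By (D), in proving $\sigma=0$ we may assume that $G$ is cyclic.

In that case the two entries of $\kappa$ generate $H^{n+1}(G)\cong\Zmod{|G|}$. Otherwise both would vanish on a subgroup of prime order, over which $C_\kappa$ would have the summand $\Z$ and so not be perfect. After changing the basis $u,v$ by an element of $\SL_2(\Z)$, which does not affect $Y$, the pair $\kappa$ is the $k$-invariant of $L\times S^n$ for a lens space $L$. Thus $C_*(\widetilde Y)$ is chain equivalent to $C_*(\widetilde L)\oplus C_*(\widetilde L)[n]$. Replace $Y$ by a homotopy equivalent finite complex for which this equivalence is simple.

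For each nontrivial character $\chi$ of $G$, the complex $\C_\chi\otimes_\Lambda C_*(\widetilde Y)$ is acyclic. Its torsion has absolute value $1$, since $n$ is odd and the two summands cancel, and the same holds for the dual complex. So the torsion $\tau\in\Wh(G)$ of the Poincar\'e duality map has $|\chi(\tau)|=1$ for every $\chi$. It follows that $\tau$ has finite order, and hence $\tau=0$, as the Whitehead group of a cyclic group is torsion free \cite{Oliver}. Therefore $Y$ is a simple Poincar\'e complex, and $\sigma$ comes from $L^s_{2n}(\Z G)$. The Arf element remains nonzero in a cover of odd degree, so (E) gives $\sigma=0$.

\emph{The universal cover.} Returning to general $G$, surgery gives a manifold $M\simeq Y$ representing $y$. Its universal cover is null-bordant with $H_n(\widetilde M)\cong\Z^2$, so it is isomorphic to $S^n\times S^n$ by (A) and Theorem~\ref{thm:cancel} for the trivial group. The $k$-invariant is $\kappa$ by construction.
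\end{proof}

Corollary~\ref{corollary:kappa}, fact (A), Theorem~\ref{thm:cancel}, and Proposition~\ref{proposition:existence} together give the classification.

\begin{theorem}\label{thm:main}
Let $G$ have odd order and let $n\geq3$ be odd. The $h$-cobordism classes of free $G$ actions on $S^n\times S^n$ correspond bijectively to pairs consisting of $\xi\in[BG,P]$ and a $\Gamma_\xi$-orbit of elements $y\in\Omega_{2n}(\xi)$ such that $y$ has zero transfer and maps to $\fc{\kappa}\in H_{2n}(G;\Z)$ for some admissible $\kappa$. If $SK_1(\Z G)=0$, then $h$-cobordant actions are conjugate.
\end{theorem}

For Abelian $G$ of odd order, $SK_1(\Z G)=0$ exactly when each Sylow subgroup is cyclic or of the form $\Zp\times\Zmod{p^r}$ \cite[Theorem 14.2]{Oliver}.

\section{Restrictions on the group and the $k$-invariant}
\label{section:restrictions}

In this section every prime dividing $|G|$ is greater than $m=(n+1)/2$. For $n=3$ this is no restriction.

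Let $\kappa=(f,g)$ be admissible and let $E\subseteq G$ be an elementary Abelian $p$-subgroup. Modulo nilpotents, $f$ and $g$ restrict to forms of degree $m$ on $E\otimes\overline{\F}_p$. Their common zeros make up the support variety of $C_\kappa$ over $E$ \cite[\S\S5.7, 5.9]{Benson}. Since $C_\kappa$ is perfect, the origin is the only common zero.

\begin{proposition}\label{proposition:abelian}
If $G$ acts freely on $S^n\times S^n$, then $G$ is Abelian of rank at most two.
\end{proposition}

\begin{proof}
Two forms in three or more variables have a nontrivial common zero, which bounds the rank. Lewis \cite[Theorem A]{Lewis} showed that a $p$-group acting freely on $S^n\times S^n$ is Abelian when $p$ is odd and $p\nmid n+1$. So each Sylow $p$-subgroup $A$ is Abelian. Let $E\subseteq A$ be the subgroup of elements of order dividing $p$. An element of order prime to $p$ in the normalizer of $A$ acts on $E\otimes\overline{\F}_p$ preserving $f$ and $g$. One of these forms is nonzero on any given eigenvector, so every eigenvalue is an $m$th root of unity. As $m$ is prime to $|G|$, the element centralizes $E$, and hence $A$. By Burnside's theorem $G$ has a normal $p$-complement for every $p$, so it is the product of its Sylow subgroups.
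\end{proof}

From now on write $G=\Zmod d\times\Zmod e$ with $e\mid d$, and regard it as a subgroup of the torus $T=S^1\times S^1$. Let $a,b\in H^2(G)$ be the Chern classes of the two coordinate characters. By the K\"unneth theorem, the even part of $H^*(G)$ is $R=\Z[a,b]/(da,eb)$, and the odd part is a free $\Zmod e[a,b]$-module on one generator of degree three.

\begin{proposition}\label{proposition:coprime}
A pair $\kappa$ is admissible if and only if it is the image of a pair of integral binary forms of degree $m$ whose resultant is prime to $d$. If $M$ has $k$-invariant $\kappa=(f,g)$, then $H^*(M)$ agrees with $R_\kappa=R/(f,g)$ in even degrees less than $2n$.
\end{proposition}

\begin{proof}
Suppose $\kappa$ is admissible. At a prime $p\mid e$, any lifts of $f$ and $g$ have no nontrivial common zero modulo $p$. At any other prime $p\mid d$, one of the coefficients of $a^m$ is nonzero modulo $p$, and the remaining coefficients of the lifts can be chosen arbitrarily modulo $p$. This gives the required forms.

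For the converse, call a complex \emph{finite} if it is perfect with zero class in $\widetilde K_0(\Lambda)$. Finite complexes are closed under shifts and cones. We use four observations.
\begin{enumerate}
\item[(i)] $C_a\otimes C_b$ is the chain complex of $T$, so it is finite.
\item[(ii)] If $r$ is an integer prime to $d$ and $F$ is a form of positive degree, then $C_r\otimes C_F$ is finite. It is built from two copies of the perfect module $\Zmod r$ in degrees of opposite parity.
\item[(iii)] $C_{FF'}$ is an extension of shifts of $C_F$ and $C_{F'}$, by the octahedral axiom.
\item[(iv)] If $F'$ has positive degree, then $C_F\otimes C_{F'}$ depends only on $F$ modulo $F'$. It is the fiber of multiplication by $F$ on $C_{F'}$, and a class $F'$ of even degree and odd order acts as zero on $C_{F'}$. (This is Carlson's lemma, see \cite[\S5.9]{Benson}; the only obstruction is a cup-one square, which is killed by $2$.)
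\end{enumerate}
We show by induction on the total degree that $C_F\otimes C_{F'}$ is finite whenever $m\geq\deg F\geq\deg F'\geq1$ and the resultant is prime to $d$. Each $\mathbb P^1(\F_p)$ has more than $m$ points, so after a change of coordinates on $T$ we may assume $F'\equiv ra^{\deg F'}\bmod b$ with $r$ prime to $d$. By (i)--(iv), $C_b\otimes C_{F'}$ is finite. Moreover $F\equiv bF''$ modulo $F'$ and $d$, where $F''$ has lower degree and is again coprime to $F'$. The complex $C_{F''}\otimes C_{F'}$ is finite by induction or by (ii). Now apply (iii) and (iv).

For the last statement use the Serre spectral sequence of $S^n\times S^n\to M\to BG$. In even total degree less than $2n$, the bottom row contributes $R_\kappa$. The middle row contributes the relations between $f$ and $g$ over $\Zmod e[a,b]$ with coefficients of degree less than $m$. There are none, since the resultant is a unit.
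\end{proof}

\section{Pontrjagin classes}
\label{section:pontrjagin}

In this section every prime dividing $|G|$ is greater than $n+1$. Let $\ZG$ be obtained from $\Z$ by inverting all other primes. In the smooth category, $p_j$ denotes the $j$th Pontrjagin class. In the topological category we use the same symbol for the Hirzebruch class $L_j$, which is defined over $\ZG$ for $4j<2n$. In either case the map
\begin{equation}\label{eq:splitting}
(p_j):B\longrightarrow\prod_{0<4j<2n}K(\ZG,4j)
\end{equation}
is a $\ZG$-local isomorphism on homotopy groups through degree $2n+1$. For $BSO$ this holds because $p_j$ takes the value $\pm(2j-1)!$ or twice that on a generator of $\pi_{4j}$. For $BSTop$ it holds because $F/Top\to BSTop$ is a local equivalence in this range, and $L_j$ takes the value $\pm8$ on a generator of $\pi_{4j}(F/Top)$; see \cite{MM}. We precompose \eqref{eq:splitting} with inversion of bundles, so that the normal map of $M$ pulls back the classes of the tangent bundle.

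\begin{theorem}\label{thm:pontrjagin}
Let $G=\Zmod d\times\Zmod e$ with $e\mid d$, and suppose that every prime dividing $d$ exceeds $n+1$. Free $G$ actions on $S^n\times S^n$ are classified up to $h$-cobordism by the $\SL_2(\Z)$-orbit of the $k$-invariant $\kappa$ and the classes $p_1,\dots,p_{m-1}\in R_\kappa$. Every pair of forms of degree $m$ with resultant prime to $d$ occurs, together with every choice of $p_j$ in cohomological degree $4j$.
\end{theorem}

\begin{proof}
By \eqref{eq:splitting}, a class $\xi\in[BG,P]$ is the same as a choice of $p_j\in H^{4j}(G)=H^{4j}(M)$ for $4j<n$.

The stable stems have no $p$-torsion below degree $2p-3>2n$. So the Hurewicz and Thom isomorphisms identify $\Omega_{2n}(\xi)\otimes\ZG$ with $H_{2n}(B_\xi;\ZG)$. In this range $B_\xi$ has the local homology of $BG\times\prod_{n<4j<2n}K(\ZG,4j)$, and therefore
\[
\Omega_{2n}(\xi)\otimes\ZG\cong H_{2n}(G)\oplus\bigoplus_{n<4j<2n}H_{2n-4j}(G).
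\]
The coordinates of a manifold $N$ are $c_*[N]$ and the classes $c_*(p_j\cap[N])$, and $\Gamma_\xi$ does not change them. This group is finite, and the same calculation shows that the target of the transfer vanishes after tensoring with $\ZG$. On the other hand the transfer is an isomorphism after inverting $|G|$, since $G$ acts trivially on the homology of the universal cover of $B_\xi$. Hence the displayed group is the kernel of the transfer.

By Theorem~\ref{thm:main} and Corollary~\ref{corollary:kappa}, the first coordinate records the orbit of an admissible $\kappa$, and the other coordinates are arbitrary. They are equivalent to the remaining $p_j$, because $H^{4j}(M)\cong H_{2n-4j}(M)\cong H_{2n-4j}(G)$ for $4j>n$. Proposition~\ref{proposition:coprime} completes the proof.
\end{proof}

\begin{corollary}\label{corollary:count}
For $p>n+1$, the number of conjugacy classes of free $\Zp\times\Zp$ actions on $S^n\times S^n$ is $(p-1)p^{2m-3+\lceil m^2/2\rceil}$.
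\end{corollary}

\begin{proof}
There are $p^{2m-1}(p-1)(p^2-1)$ coprime pairs of binary forms of degree $m$ over $\F_p$, and $\SL_2(\F_p)$ acts freely on them. The ring $\F_p[a,b]/(f,g)$ has Hilbert series $(1+t+\dots+t^{m-1})^2$, so its part of positive even polynomial degree has dimension $\lceil m^2/2\rceil-1$.
\end{proof}

\section{The $S^3\times S^3$ linearization}
\label{section:s3}

Now let $n=3$ and let $G$ be any group of odd order acting freely. By Proposition~\ref{proposition:abelian} it is Abelian of rank at most two. A topological quotient $M$ has $H^4(M;\Zmod2)=0$, so it is smoothable, and the cover of a smoothing is the standard $S^3\times S^3$. We therefore work in the smooth category.

For a pair $\kappa=(f,g)$ of binary quadratic forms, define
\[
\phi(h)=\det(f,g,h),\qquad \Delta=\phi(a^2)\phi(b^2)-\phi(ab)^2,
\]
where the determinant is taken in the basis $a^2,ab,b^2$. Then $\Delta$ is the negative of the resultant. It is also the determinant of the symmetric pairing $\phi(\ell\ell')$ on linear forms. When $\Delta$ is a unit, $f$ and $g$ form a basis of $\ker\phi$, and giving $\phi$ is the same as giving $\kappa$ up to $\SL_2$. If $G=\Zmod d\times\Zmod d$, then $\phi$ identifies $H^4(M)$ with $\Zmod d$, and we put
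\[
\theta(M)=\phi(p_1(M)).
\]

A linear action is given by four characters $\ell_1,\dots,\ell_4$, two for each sphere. Its $k$-invariant is the pair of Euler classes $(\ell_1\ell_2,\ell_3\ell_4)$, it is free when these are coprime, and $p_1=\sum\ell_i^2$; compare \cite{FT1} \cite{FT2}.

We look for such characters over the $p$-adic integers $\Zhat$, given $\phi$ with $\Delta$ a unit. The pairing represents every unit. So for any units $\alpha$ and $\delta$ there is an orthogonal basis $\ell_1,\ell_2$, of determinant $\delta$ with respect to $a,b$, such that $\phi(\ell_1^2)=\alpha$. Then $\beta=\phi(\ell_2^2)$ equals $\Delta\delta^2/\alpha$. For units $x,y,z$ put
\[
\ell_3=x\ell_1+y\ell_2,\qquad \ell_4=z(\beta y\ell_1-\alpha x\ell_2).
\]
Expanding gives $\det(\ell_1\ell_2,\ell_3\ell_4,h)=-\delta^3xyz\,\phi(h)$, so we obtain the desired $k$-invariant exactly when $z=-1/(\delta^3xy)$. Write $X=x^2$, $Y=y^2$, and $D=\Delta/\delta^4$. Then $\theta=\sum\phi(\ell_i^2)$ becomes
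\begin{equation}\label{eq:theta}
\theta=\alpha U+\frac{\Delta\delta^2}{\alpha}V,\qquad\text{where } U=1+X+\frac DY\text{ and }V=1+Y+\frac DX.
\end{equation}

\begin{lemma}\label{lemma:solve}
Let $p$ be an odd prime, $\Delta\in\Zhat^\times$, and $\theta\in\Zhat$. Assume that $3\mid\theta$ if $p=3$, and that $(\Delta,\theta)\not\equiv(2,0)\bmod5$ if $p=5$. Then \eqref{eq:theta} has a solution in units $\alpha,\delta,x,y$.
\end{lemma}

\begin{proof}
First suppose that $\theta$ is a unit and $p\geq7$. The conic $1+y^2=-\Delta w^2$ has at least $p-1>4$ points modulo $p$, so it has one with $yw\neq0$. Lift $y$ and put $X=-D/(1+Y)$, which is the square of a unit. Then $V=0$ and $U=1-X/Y$. There is more than one nonzero fourth power modulo $p$, so we can choose $\delta$ to make $U$ a unit. Take $\alpha=\theta/U$.

If $\theta$ is a unit and $p=5$, take $X=Y=-1$ and $\alpha=\delta\alpha_0$, where $\alpha_0^2\not\equiv-\Delta$. The equation reads $\theta=-\Delta\delta^{-3}(\alpha_0+\Delta/\alpha_0)$. It can be solved because cubing is bijective on the $5$-adic units.

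Now suppose that $p\mid\theta$. If $-\Delta UV$ is a nonzero square modulo $p$, then $U\alpha^2-\theta\alpha+\Delta\delta^2V=0$ has a simple nonzero root modulo $p$, and Hensel's lemma applies. If $-\Delta$ is a square, this is achieved by $\delta=1$ and any $X=Y$ with $X^2+X+\Delta\not\equiv0$. We may take $X=1$ for $p=3$ and $X=-1$ for $p=5$, and for $p\geq7$ there are at least three squares to choose from.

If $-\Delta$ is a nonresidue and $p\geq7$, we need $UV$ to be a nonresidue. Work modulo $p$ with $\delta=1$. Choose a nonzero square $s$ such that $r=s+\Delta$ satisfies $r^2\neq s$, and note that $r\neq0$. With $Y=s/X$, the product $UV$ is a nonzero square times the separable quartic
\[
h(x)=(rx^2+s)(x^2+r).
\]
Let $\chi$ be the Legendre symbol. The quartic has $2+2\chi(-r)$ roots in $\F_p$. If $h(x)$ is never a nonresidue for $x\neq0$, then Hasse's bound for the curve $w^2=h(x)$ gives
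\[
p-3+2\chi(r)-2\chi(-r)=\chi(r)+\sum_{x\in\F_p}\chi(h(x))\leq2\sqrt p .
\]
This is false for $p\geq13$. For $p=7$ and $p=11$ the residue $\Delta$ is a fourth power, so we may instead choose $\delta$ with $D\equiv1$. Taking $X=1$ and $Y=2$ gives the nonresidue $UV\equiv3\bmod7$, and taking $X=1$ and $Y=3$ gives the nonresidue $UV\equiv8\bmod11$.

Two cases with $p\mid\theta$ remain. If $p=5$ and $\Delta\equiv3$, put $\alpha=\delta=Y=1$. The right side of \eqref{eq:theta} is $1+3\Delta+X+\Delta^2/X$, which has a simple zero modulo $5$ at $X=1$. If $p=3$ and $\Delta\equiv1$, put $\alpha=X=Y=1$. The right side is $(1+\Delta\delta^2)(2+\Delta\delta^{-4})$, which has a simple zero modulo $3$ at $\delta=1$. Hensel's lemma finishes both cases.
\end{proof}

\begin{definition}
A free action of $\Zmod5\times\Zmod5$ on $S^3\times S^3$ is \emph{exceptional} if $\Delta=2$ and $p_1=0$.
\end{definition}

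By Theorem~\ref{thm:pontrjagin} there is such an action, with $k$-invariant $(a^2+2b^2,\,2ab)$.

\begin{proposition}\label{proposition:exceptional}
Let $p>3$. Up to diffeomorphism, or up to homeomorphism, and ignoring orientations and markings, the number of quotients of $S^3\times S^3$ by free $\Zp\times\Zp$ actions is $p+3$ if $p\equiv1\bmod4$ and $p+1$ if $p\equiv3\bmod4$. The exceptional actions account for exactly one quotient at $p=5$, and it is not $h$-cobordant, even topologically, to a linear quotient.
\end{proposition}

\begin{proof}
Here $p_1=3L_1$ is a topological invariant, and by Theorem~\ref{thm:pontrjagin} marked oriented quotients correspond to pairs $(\phi,\theta)$ in either category. An automorphism of $H^2(G)$ with determinant $t$ takes $(\Delta,\theta)$ to $(t^4\Delta,t^3\theta)$, and $\SL_2(\F_p)$ acts transitively on the pairings of a given determinant. Reversing the orientation has the same effect on $(\Delta,\theta)$ as $t=-1$. So the quotients correspond to the orbits of $\F_p^\times$ on the pairs $(\Delta,\theta)$. There are $\gcd(4,p-1)$ orbits with $\theta=0$, and $p-1$ others. For $p=5$ the pair $(2,0)$ is an orbit by itself.

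Consider a linear action with $p=5$ and $\Delta=2$. The pairing is anisotropic, so $\ell_1,\ell_2$ is an orthogonal basis. The action is free and $\ell_4$ is orthogonal to $\ell_3$, so these two characters have the form given above and \eqref{eq:theta} holds modulo $5$. We have $D=2$ and $X,Y=\pm1$, so $(U,V)$ is one of
\[
(4,4),\quad(3,3),\quad(0,2),\quad(2,0).
\]
Hence $\theta$ is a nonzero multiple of $\alpha+\beta$, $\beta$, or $\alpha$. But $\alpha\beta=2\delta^2$ is a nonresidue while $-\alpha^2$ is a residue, so $\alpha+\beta\neq0$. Thus $\theta\neq0$.
\end{proof}

At primes greater than three, Lemma~\ref{lemma:solve} can be combined directly with Theorem~\ref{thm:pontrjagin}. At the prime three we lose a factor of $3$ in passing from the bordism class to $p_1$. We recover it by first extending the action to a larger group.

\begin{theorem}\label{thm:linear}
A free action of a group $G$ of odd order on $S^3\times S^3$ is $h$-cobordant to a linear action if and only if no subgroup $\Zmod5\times\Zmod5$ acts exceptionally. If $G$ contains no subgroup of the form $\Zmod{p^2}\times\Zmod{p^2}$, then ``$h$-cobordant'' may be replaced by ``conjugate.''
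\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{proposition:exceptional}. The last statement will follow because $SK_1(\Z G)=0$ for the groups in question.

For $n=3$ we have $P=K(\Zmod2,2)$, so $\xi$ is trivial and $\Omega_6(\xi)=\Omega_6^{\Spin}(BG)$. The transfer is zero since $\Omega_6^{\Spin}=0$. In total degree six, the Atiyah--Hirzebruch spectral sequence contains only $H_6(G)$ and $H_2(G;\Omega_4^{\Spin})$. The torus $T/G$ generates $H_2(G)\cong\Zmod e$, and the $K3$ surface generates $\Omega_4^{\Spin}$. So the kernel of $\Omega_6^{\Spin}(BG)\to H_6(G)$ is generated by
\[
\omega_G=[(T/G)\times K3],
\]
which has order dividing $e$. The bordism invariant $c_*(p_1\cap[N])$ takes the value $-48[T/G]$ on $\omega_G$.

Let $M$ be the quotient of an action satisfying the condition. Put $d'=3d$ if $3\mid d$, and $d'=d$ otherwise, and let $G'=\Zmod{d'}\times\Zmod{d'}$, so that $G\subseteq G'\subset T$. Passing to the cover associated with $G$ takes $\omega_{G'}$ to $\omega_G$. By Proposition~\ref{proposition:coprime}, $\kappa(M)$ is the restriction of an admissible pair $\kappa'$ for $G'$. Call $\theta\in\Zmod{d'}$ \emph{allowed} if, together with the determinant $\Delta$ of $\kappa'$, it satisfies the hypotheses of Lemma~\ref{lemma:solve} at each prime dividing $d$. By that lemma and the Chinese remainder theorem, every allowed value is attained by a linear $G'$ action with $k$-invariant $\kappa'$.

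Choose such a linear quotient $L_0'$, with any allowed value, and let $L_0$ be its cover with fundamental group $G$. Since $M$ and $L_0$ have the same $k$-invariant,
\[
[M]=[L_0]+j\omega_G
\]
for some integer $j$. If $5\nmid e$, we choose $j$ divisible by $5$. By Proposition~\ref{proposition:existence}, the class $[L_0']+j\omega_{G'}$ is represented by a quotient $M'$ of $S^3\times S^3$ with $k$-invariant $\kappa'$. Its cover with fundamental group $G$ is bordant to $M$, hence $h$-cobordant to $M$.

We claim that $\theta(M')$ is allowed. It differs from $\theta(L_0')$ by a multiple of $48j$. This gives the condition at $3$, and also the condition at $5$ when $5\nmid e$. When $5\mid e$, the reductions of $\Delta$ and $\theta(M')$ modulo $5$ are the invariants of the action of $\Zmod5\times\Zmod5\subseteq G$, which is not exceptional.

There is therefore a linear quotient $L_1'$ with the same $k$-invariant and the same $p_1$ as $M'$. Then $[M']-[L_1']=i\omega_{G'}$ with $48i\equiv0\bmod d'$, and so $d\mid i$. Passing to covers, $[M]-[L_1]=i\omega_G=0$. By Theorem~\ref{thm:main}, $M$ is $h$-cobordant to the linear quotient $L_1$.
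\end{proof}

\section{Some comments on other dimensions and other groups}
\label{section:comments}

Linearization is special to $n=3$. Let $m\geq3$, let $p>n+1$ be a prime with $p\equiv1\bmod m$, and let $z$ be a nonresidue modulo $p$. Put $w=a+b\sqrt z$ and define forms by $w^m=f+g\sqrt z$. They are coprime, so by Theorem~\ref{thm:pontrjagin} they are the $k$-invariant of a smooth free action of $\Zp\times\Zp$ on $S^n\times S^n$. The zeros of a nonzero linear combination of $f$ and $g$ are the solutions of an equation $(w/\bar w)^m=t$ with $t\neq0$, so they are distinct. At an $\F_p$-rational zero, $w/\bar w$ lies in a cyclic group of order $p+1$, so there are at most $\gcd(m,p+1)\leq2$ rational zeros. Hence no such combination is a product of linear forms, and the quotient is not homotopy equivalent to a linear one.

Some restriction on the order of the group is also needed in Theorem~\ref{thm:linear}. Davis \cite{Davis} constructed a free action of the product of two symmetric groups $S_3\times S_3$ on $S^3\times S^3$, and this group has no free linear action.

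For groups of odd order, two things are not settled here. First, when $SK_1(\Z G)\neq0$, the proof of Theorem~\ref{thm:cancel} shows that an $h$-cobordism class contains at most $|SK_1(\Z G)|$ conjugacy classes, but we have not determined the exact number. Second, for $n>3$ and primes $p\leq n+1$ we have not computed the groups $\Omega_{2n}(\xi)$. In that range Theorem~\ref{thm:main} says that an admissible $\kappa$ is the $k$-invariant of an action exactly when $\fc{\kappa}$ is the image of a bordism class with zero transfer for some $\xi$. Deciding this is a problem in stable homotopy theory.

\begin{thebibliography}{99}

\bibitem{Bak75} A. Bak, \emph{Odd dimension surgery groups of odd torsion groups vanish}, Topology 14 (1975), 367--374.

\bibitem{Bak78} A. Bak, \emph{The computation of even dimension surgery groups of odd torsion groups}, Comm. Algebra 6 (1978), 1393--1458.

\bibitem{Benson} D. J. Benson, \emph{Representations and Cohomology II}, Cambridge University Press, 1991.

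\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Projective resolutions and Poincar\'e duality complexes}, Trans. Amer. Math. Soc. 342 (1994), 447--488.

\bibitem{Buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CS} D. Crowley and J. Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\Z[\pi])$}, Forum Math. 23 (2011), 483--538.

\bibitem{Davis} J. F. Davis, \emph{$S_3\times S_3$ acts freely on $S^3\times S^3$}, arXiv:math/9806027.

\bibitem{Dress} A. Dress, \emph{Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. 102 (1975), 291--325.

\bibitem{FT1} J. Fowler and C. Thatcher, \emph{$\Zp\times\Zp$ actions on $S^n\times S^n$}, arXiv:1912.12007.

\bibitem{FT2} J. Fowler and C. Thatcher, \emph{Linear actions of $\Z/p\times\Z/p$ on $S^{2n-1}\times S^{2n-1}$}, arXiv:2209.11257.

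\bibitem{HK} I. Hambleton and M. Kreck, \emph{On the classification of topological $4$-manifolds with finite fundamental group}, Math. Ann. 280 (1988), 85--104.

\bibitem{HU} I. Hambleton and \"O. \"Unl\"u, \emph{Free actions of finite groups on $S^n\times S^n$}, Trans. Amer. Math. Soc. 362 (2010), 3289--3317.

\bibitem{KSieb} R. C. Kirby and L. C. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem{Kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

\bibitem{KSch} M. Kreck and J. A. Schafer, \emph{Classification and stable classification of manifolds: some examples}, Comment. Math. Helv. 59 (1984), 12--38.

\bibitem{Lewis} G. Lewis, \emph{Free actions on $S^n\times S^n$}, Trans. Amer. Math. Soc. 132 (1968), 531--540.

\bibitem{MM} I. Madsen and R. J. Milgram, \emph{The Classifying Spaces for Surgery and Cobordism of Manifolds}, Ann. of Math. Studies 92, Princeton, 1979.

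\bibitem{MTW} I. Madsen, C. B. Thomas, and C. T. C. Wall, \emph{The topological spherical space form problem II}, Topology 15 (1976), 375--382.

\bibitem{Oliver} R. Oliver, \emph{Whitehead Groups of Finite Groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge University Press, 1988.

\bibitem{SY} Y. Su and J. Yang, \emph{Free cyclic group actions on highly-connected $2n$-manifolds}, arXiv:1911.13186.

\bibitem{Thatcher} C. Thatcher, \emph{On free $\Z/p$ actions on products of spheres}, Geom. Dedicata 148 (2010), 391--415.

\bibitem{Wall76} C. T. C. Wall, \emph{Classification of Hermitian forms VI: group rings}, Ann. of Math. 103 (1976), 1--80.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
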